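\documentclass{elsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\begin{document}
\begin{frontmatter}
\title{On sharp pairwise bounds for the defect in matrix sub-additivity inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a concave function $f$ with $f(0)=0$ and positive semidefinite matrices $B_1,\ldots,B_n$, the defect
$\sum_j\trace f(B_j)-\trace f(\sum_jB_j)$ is non-negative. Audenaert and Kittaneh asked for a bound on the defect of
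the square root in terms of the defects of the pairs $B_j,B_k$, and found numerically a constant of about $2.7$ for $n=3$.
They also proposed a bound in terms of pairwise trace distances, with conjectured constant $1$.

We find the best constant in the first problem for every $n$, and for every $f$ such that $-f'$ is operator monotone.
It is given by the rank one projectors onto the vertices of a regular simplex.
For the square root it equals $2.6927\ldots$ when $n=3$, and its supremum over $n$ is $4$.
We also prove the second inequality with constant $1$, the best value that works for all $n$.
The proofs rest on two majorization relations for block matrices with vanishing diagonal blocks,
obtained by passing to a leading eigenspace and to angle functions.

As applications we obtain the optimal pairwise bound for the conditional entropy of an ensemble of quantum states,
and a pairwise bound for the error in discriminating $n$ states, with a constant below $4$.
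\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
A concave function $f$ on $[0,\infty)$ with $f(0)=0$ is sub-additive, so that the defect
$$
\Delta_f(b_1,\ldots,b_n)=f(b_1)+\cdots+f(b_n)-f(b_1+\cdots+b_n)
$$
is non-negative. If $f'$ is convex as well, the defect of a family is controlled by the defects of its pairs:
\be\label{eq:scalar}
\Delta_f(b_1,\ldots,b_n)\le\sum_{j<k}\Delta_f(b_j,b_k).
\ee
This classical inequality of Hlawka type follows by induction, because $\Delta_f(a,b)$ is then concave,
and hence sub-additive, in $a$.

Sub-additivity carries over to positive semidefinite matrices without loss, in trace \cite{rotfeld} and, for
non-negative $f$, in all unitarily invariant norms \cite{bourin}. Inequality (\ref{eq:scalar}) does not.
A family of vectors can be linearly dependent while any two of its members are almost orthogonal, and
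a constant is therefore needed on the right. Two problems about this constant appear in the collection of
Audenaert and Kittaneh \cite[Section 8.3]{AK}.

Sections \ref{sec:first} and \ref{sec:second} review these problems and state our answers.
Theorem \ref{th:main} gives the exact constant in the matrix form of (\ref{eq:scalar}), for each $n$ and for a class of
functions that includes the fractional powers and $-x\log x$.
Theorem \ref{th:dist} proves the conjecture of \cite{AK} on trace distances, with the constant predicted there.

One step of the method resembles the proof of norm sub-additivity given by Audenaert and Aujla \cite{AA} by means of dominated
majorization. They work in an ordered eigenbasis of one dominating matrix, where partial sums of eigenvalues become
linear expressions, and they treat one angle function at a time. In Section \ref{sec:hollow} we use angle functions, as they do, for the
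off-diagonal part of a block Gram matrix. This leads to a comparison theorem, which says that every family of matrices is
outdone by a direct sum of regular simplices. Section \ref{sec:apps} derives the main results from that theorem,
whose proof is completed in Section \ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
Matrices are complex, PSD stands for positive semidefinite, and a scalar $s$ is identified with $s\id$.
For Hermitian $K$ we write $K=K_+-K_-$ for the decomposition into positive and negative parts, and
$\lambda^\downarrow_i(K)$ for the $i$-th largest eigenvalue. The Schatten norms are $\|\cdot\|_p$ and the
singular values, largest first, are $\sigma_i(\cdot)$.
We use Cauchy interlacing, Weyl monotonicity and Sylvester's law of inertia freely; see \cite{bhatia}.

Throughout, $n\ge3$ and
$$
\nu=n-1 .
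$$
For a family $\bB=(B_1,\ldots,B_n)$ of PSD $d\times d$ matrices and a function $f$ with $f(0)=0$, the
\textit{total defect} and the \textit{pairwise defect} are
$$
\Delta_f(\bB)=\sum_{j}\trace f(B_j)-\trace f\Big(\sum_jB_j\Big),\qquad
\Pi_f(\bB)=\sum_{j<k}\Delta_f(B_j,B_k).
$$
Both are linear in $f$ and vanish when $f$ is linear.

Let $\cF$ be the set of continuous, non-linear $f$ on $[0,\infty)$ such that $f(0)=0$ and $-f'$ is operator monotone on
$(0,\infty)$. This condition is familiar from the study of strong sub-additivity \cite{AHP}. The class contains
$$
x^r\quad(0<r<1),\qquad -x\log x,\qquad -x^r\quad(1<r\le2),
$$
and the functions $f_s(x)=\log(1+x/s)$, $s>0$. Integrating L\"owner's representation of $-f'$
\cite[Section V.4]{bhatia} shows that every $f\in\cF$ has the form
\be\label{eq:loewner}
f(x)=ax-bx^2+\int_{(0,\infty)}\Big(f_s(x)-\frac{xs}{1+s^2}\Big)\,d\mu(s),
\ee
with $a$ real, $b\ge0$ and $\mu$ a positive measure. An atom at $s=0$ is excluded by the continuity of $f$ at $0$.
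In particular $f''<0$. We abbreviate $\Delta_{f_s}$ and $\Pi_{f_s}$ to $\Delta_s$ and $\Pi_s$.
Since $f_s(x)=x/s-x^2/(2s^2)+O(s^{-3})$, formula (\ref{eq:loewner}) gives
\be\label{eq:int}
\Delta_f(\bB)=2b\lim_{s\to\infty}s^2\Delta_s(\bB)+\int\Delta_s(\bB)\,d\mu(s),
\ee
and the same with $\Pi$ in place of $\Delta$. We shall also need the quantity
$$
Q_s(\bB)=\sum_{j<k}\trace\big[B_j(s+B_j)^{-1}B_k(s+B_k)^{-1}\big].
$$

Finally, let $v_1,\ldots,v_n\in\C^{\nu}$ be unit vectors with $\langle v_j,v_k\rangle=-1/\nu$ for $j\ne k$.
The \textit{simplex} is the family $\bS=(S_1,\ldots,S_n)$ with $S_j=v_jv_j^*$.
We have $\sum_jS_j=(n/\nu)\id$, and the non-zero eigenvalues of $S_j+S_k$ are $1\pm1/\nu$. Hence, for $x\ge0$,
\begin{align}
\Delta_f(x\bS)&=nf(x)-\nu f(x+x/\nu),\label{eq:S1}\\
\Pi_f(x\bS)&=\binom n2\big[2f(x)-f(x+x/\nu)-f(x-x/\nu)\big].\label{eq:S2}
\end{align}
For $f=f_s$ these are best expressed through $t=x/(x+s)\in[0,1)$. Put
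$$
\Psi(t)=-\log(1-t)-\nu\log(1+t/\nu),\qquad \psi_0(v)=v,\qquad\psi_1(v)=-\log(1-v).
$$
Then
\be\label{eq:S3}
\Delta_s(x\bS)=\Psi(t),\quad
\Pi_s(x\bS)=\binom n2\psi_1\Big(\frac{t^2}{\nu^2}\Big),\quad
Q_s(x\bS)=\binom n2\psi_0\Big(\frac{t^2}{\nu^2}\Big).
\ee
Differentiation gives
\be\label{eq:der}
\Psi'(t)=\frac{nt}{(1-t)(\nu+t)},\qquad
\frac{d}{dt}\binom n2\psi_i\Big(\frac{t^2}{\nu^2}\Big)=\omega_i(t)\,\Psi'(t),
\ee
where
$$
\omega_0(t)=\frac{(1-t)(\nu+t)}{\nu},\qquad \omega_1(t)=\frac{\nu(1-t)}{\nu-t}.
$$
As $\nu\ge2$, both $\omega_0$ and $\omega_1$ decrease strictly from $1$ to $0$ on $[0,1]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of the defects $\Delta_f$ and $\Pi_f$}\label{sec:first}
McCarthy \cite{mccarthy} proved that $\Delta_f\ge0$ for $f(x)=x^r$, $0<r\le1$, and Rotfel'd \cite{rotfeld} extended this
to concave functions. The corresponding norm inequality is due to Bourin and Uchiyama \cite{bourin}, and the elementary
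proof mentioned above is in \cite{AA}. For two matrices, further estimates of the defect of the power functions were
proposed in \cite[Section 3]{AK} and have recently been established by Zhang \cite{zhang}.

For more than two matrices, Audenaert and Kittaneh considered the trace norm of the block row $(A_1\,\cdots\,A_n)$.

\begin{question}[{\cite[Section 8.3]{AK}}]\label{q:1}
For which constants $c'$ do all PSD matrices $A_1,\ldots,A_n$ satisfy
\be\label{eq:AK1}
\sum_j\|A_j\|_1-\|(A_1\,\cdots\,A_n)\|_1\le c'\sum_{j<k}\big(\|A_j\|_1+\|A_k\|_1-\|(A_j\;A_k)\|_1\big)\,?
\ee
\end{question}
With $B_j=A_j^2$ and $f(x)=\sqrt x$ this reads $\Delta_f\le c'\,\Pi_f$. Their computations suggested $c'\approx2.7$ for $n=3$.
They observed that a Hlawka inequality for the trace norm would supply some constant, but that inequality
is now known to fail; see the account in \cite{lee}. Recent work in quantum hypothesis testing, described in
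Section \ref{sec:second}, implies that $c'=8$ is admissible.

One could ask the same question for every concave function, but some restriction is necessary.
For the angle function $f(x)=\min(x,1)$ and the scalars $B_1=B_2=B_3=1/2$ we have $\Pi_f=0$ and $\Delta_f=1/2$.
Within the class $\cF$ there is a complete answer.

\begin{theorem}\label{th:main}
Let $f\in\cF$ and $n\ge3$. The least $c\in[0,\infty]$ such that
\be\label{eq:main}
\Delta_f(\bB)\le c\,\Pi_f(\bB)
\ee
holds for all families of $n$ PSD matrices, of any size, is
$$
c_n(f)=\sup_{x>0}\ \frac{nf(x)-\nu f(x+x/\nu)}{\binom n2\big[2f(x)-f(x+x/\nu)-f(x-x/\nu)\big]}.
$$
Moreover,
\be\label{eq:uniform}
\sup_{n\ge3}c_n(f)=\sup_{x>0}\ \frac{2\,(f(x)-xf'(x))}{-x^2f''(x)}.
\ee
\end{theorem}
The value $\infty$ means that no finite constant exists. This happens for $f(x)=\log(1+x)$.
The proof is in Section \ref{sec:apps}. We first record two cases in which the quotients do not depend on $x$.

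\begin{corollary}\label{cor:power}
Let $0<p<2$, and let $X_1,\ldots,X_n$ be arbitrary matrices with the same number of rows. Then
$$
\sum_j\|X_j\|_p^p-\|(X_1\,\cdots\,X_n)\|_p^p\le C_{n,p}\sum_{j<k}\big(\|X_j\|_p^p+\|X_k\|_p^p-\|(X_j\;X_k)\|_p^p\big),
$$
where
$$
C_{n,p}=\frac{2\,\big[1-(\nu/n)^{1-p/2}\big]}{\nu\,\big[2-(1+1/\nu)^{p/2}-(1-1/\nu)^{p/2}\big]}.
$$
For $2<p\le4$ the inequality holds in reverse. In both ranges equality holds for $X_j=S_j$, and $\sup_nC_{n,p}=4/p$.
\end{corollary}
\textit{Proof.}
Apply Theorem \ref{th:main} to $B_j=X_jX_j^*$, with $f(x)=x^{p/2}$ for $p<2$ and $f(x)=-x^{p/2}$ for $p>2$.
\qed

The case $p=1$ answers Question \ref{q:1}. The best constant in (\ref{eq:AK1}) is $C_{n,1}$. For three matrices it is
$$
C_{3,1}=\frac{2(3-\sqrt6)}{3(4-\sqrt6-\sqrt2)}=2.6927\ldots,
$$
in agreement with the computations in \cite{AK}. The best constant valid for all $n$ is $4$.

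Next consider density matrices $\rho_j$ with probabilities $p_j$. For $f(x)=-x\log x$ and $B_j=p_j\rho_j$, the defect
$\Delta_f(\bB)$ is the Shannon entropy of $(p_j)$ minus the Holevo quantity of the ensemble. It is thus the conditional
entropy of the label $j$ given the quantum system. Theorem \ref{th:main} gives the following bound at once.

\begin{corollary}\label{cor:entropy}
For $f(x)=-x\log x$,
$$
\Delta_f(\bB)\le\frac{2\log(n/\nu)}{n\log(n/\nu)+(n-2)\log((n-2)/\nu)}\ \Pi_f(\bB)\le2\,\Pi_f(\bB).
$$
The first constant is optimal for each $n$, and $2$ is the best constant independent of $n$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of the defect with pairwise trace distances}\label{sec:second}
For PSD matrices $A_1,\ldots,A_n$ put
$$
\Gamma=\sum_j\trace A_j-\trace\Big(\sum_jA_j^2\Big)^{1/2},\qquad
P_e=\min\sum_j\trace A_j(\id-M_j),
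$$
where the minimum is over PSD matrices $M_j$ with $\sum_jM_j=\id$.
When $A_j=p_j\rho_j$, the number $P_e$ is the least probability of error in identifying the state. For two matrices it equals
$$
P_e(A,B)=\tfrac12\big(\trace(A+B)-\|A-B\|_1\big).
$$
The bounds of Holevo--Curlander type (see Tyson \cite{tyson}) state that
\be\label{eq:HC}
\Gamma\le P_e\le2\Gamma .
\ee

Audenaert and Kittaneh conjectured that
\be\label{eq:AK2}
\Gamma\le c\sum_{j<k}\big(\trace(A_j+A_k)-\|A_j-A_k\|_1\big)
\ee
for some constant $c$, and expressed the belief that $c=1$. For two matrices they noted that $c=1/2$ suffices.

Audenaert and Mosonyi \cite{AM} made the related conjecture that $P_e$ is at most a dimension-free multiple of
$\sum_{j<k}P_e(A_j,A_k)$. Its asymptotic consequence, the multiple Chernoff bound, was proved by Li \cite{li}.
Cheng and Liu \cite{CL} recently proved the conjecture itself, with the multiple $4$.
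(We quote their result from memory; no proof below uses it.)
In view of (\ref{eq:HC}), this gives $c=2$ in (\ref{eq:AK2}) and $c'=8$ in (\ref{eq:AK1}). There remains:

\begin{question}[{\cite[Section 8.3]{AK}}]\label{q:2}
Does (\ref{eq:AK2}) hold with $c=1$?
\end{question}
It does, and for a fixed number of matrices slightly more is true.

\begin{theorem}\label{th:dist}
For $n\ge3$, inequality (\ref{eq:AK2}) holds with
$$
c=\gamma_n:=\frac{2(n-1)}{n+\sqrt{n(n-1)}}<1 .
$$
It fails for every $c<\gamma_n\,(1+\sqrt{1-\nu^{-2}})/2$.
In particular, $1$ is the least constant that is valid for all $n$.
\end{theorem}
Thus the optimal constant in (\ref{eq:AK2}) for a fixed $n$ is located up to a factor $1+O(n^{-2})$.
We have not determined its exact value.

\begin{corollary}\label{cor:error}
For $n\ge3$ we have $P_e\le4\gamma_n\sum_{j<k}P_e(A_j,A_k)$.
\end{corollary}
\textit{Proof.}
Combine Theorem \ref{th:dist} with the upper bound in (\ref{eq:HC}).
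\qed

The constant $4\gamma_n$ is below $4$ for every $n$, and $4\gamma_3<2.94$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Majorization for hollow block matrices}\label{sec:hollow}
The two theorems compare the spectrum of a large matrix with data attached to its pairs of blocks.
The eigenbases involved are unrelated to each other. Much as in \cite{AA}, we let one matrix dominate and
examine everything on its leading eigenspaces, where only a trace has to be computed.

\begin{definition}
A Hermitian matrix $K=(K_{jk})_{j,k=1}^n$, partitioned into $n\times n$ blocks, is called \textit{hollow} if its diagonal
blocks $K_{jj}$ are square and equal to zero.
\end{definition}
The diagonal blocks may have different sizes, including size zero.

\subsection{Angle functions}
In the next proposition the dominating matrix is $-K$. Its first part belongs to a circle of inequalities known from
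spectral bounds on the chromatic number. Hoffman's bound \cite{hoffman} concerns the extreme eigenvalues, and
the case $g(x)=x^2$ is due to Ando and Lin \cite{andolin}.

\begin{proposition}\label{prop:angle}
Let $K$ be hollow. Let $g$ be convex and non-decreasing, with $g(0)=0$, on an interval that contains $0$ and the spectra
occurring in the inequality concerned. Then
\begin{align}
\trace g(K_+)&\ge\nu\,\trace g(K_-/\nu),\label{eq:maj1}\\
\sum_{j<k}\trace g(K_{jk}^*K_{jk})&\ge\binom n2\trace g(K_-^2/\nu^2).\label{eq:maj2}
\end{align}
\end{proposition}
\textit{Proof.}
On any finite set of non-negative points, $g$ coincides with a non-negative combination of angle functions $(x-u)_+$, $u\ge0$.
Both inequalities are linear in $g$, so we may take $g(x)=(x-u)_+$.

Write $t_i=\lambda_i^\downarrow(K_-)$, and let $\ell\ge1$ be such that $t_\ell>0$.
Let $\cV$ be spanned by orthonormal eigenvectors of $K$ for the eigenvalues $-t_1,\ldots,-t_\ell$.
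Denote by $E_j$ the projector onto the $j$-th block of coordinates, and put
$$
\cW=E_1\cV\oplus\cdots\oplus E_n\cV .
$$
Each summand has dimension at most $\ell$, and $\cV\subset\cW$.
The compression $K'$ of $K$ to $\cW$ is hollow for this decomposition, and it agrees with $K$ on $\cV$.

Let $z_1\ge\cdots\ge z_m$ be the eigenvalues of $K'$ on $\cW\ominus\cV$. Then $m\le\nu\ell$, and
$z_i\le\lambda_i^\downarrow(K)$ by interlacing. Since $\trace K'=0$, we have
$z_1+\cdots+z_m=t_1+\cdots+t_\ell$. Therefore
$$
\trace(K_+-u)_+\ge\sum_{i=1}^m(z_i-u)\ge\sum_{i=1}^\ell(t_i-\nu u).
$$
Take for $\ell$ the number of $t_i$ that exceed $\nu u$; if there are none, there is nothing to prove.
The last sum is then $\nu\trace(K_-/\nu-u)_+$. This proves (\ref{eq:maj1}), for every hollow matrix and every admissible $g$.

For (\ref{eq:maj2}), let $\ell$ again be arbitrary with $t_\ell>0$, and apply (\ref{eq:maj1}) to $K'$ with $g(x)=x^2$.
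This gives
$$
\sum_{j<k}\|K'_{jk}\|_2^2=\frac12\trace K'^2\ge\frac12\Big(1+\frac1\nu\Big)\trace (K'_-)^2
\ge\binom n2\sum_{i=1}^\ell\frac{t_i^2}{\nu^2}.
$$
The block $K'_{jk}$ is a compression of $K_{jk}$ and has rank at most $\ell$. Hence
$$
\|K'_{jk}\|_2^2\le\sum_{i=1}^\ell\sigma_i(K_{jk})^2\le\trace(K_{jk}^*K_{jk}-u)_++\ell u .
$$
It follows that
$$
\sum_{j<k}\trace(K_{jk}^*K_{jk}-u)_+\ge\binom n2\sum_{i=1}^\ell\Big(\frac{t_i^2}{\nu^2}-u\Big).
$$
Taking for $\ell$ the number of $t_i$ with $t_i^2>\nu^2u$ gives (\ref{eq:maj2}).
\qed

\subsection{A determinantal inequality}
For $c\ge1$ and $\psi\in\{\psi_0,\psi_1\}$ define
\be\label{eq:F}
F(t)=c\binom n2\psi\Big(\frac{t^2}{\nu^2}\Big)-\Psi(t),\qquad0\le t<1 .
\ee

\begin{proposition}\label{prop:det}
If $K$ is hollow and $\id+K$ is positive definite, then
\be\label{eq:det}
c\sum_{j<k}\trace\psi(K_{jk}^*K_{jk})+\log\det(\id+K)\ge\trace F(K_-).
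\ee
\end{proposition}
\textit{Proof.}
Positive definiteness of $\id+K$ gives $\|K_-\|_\infty<1$ and $\|K_{jk}\|_\infty<1$, so all terms are defined.
Put
$$
g_1(v)=\psi(v)-v,\qquad g_2(y)=\tfrac c2\,y^2-y+\log(1+y).
$$
The function $g_1$ is convex and non-decreasing on $[0,1)$, with $g_1(0)=0$.
The function $g_2$ has the same properties on $[0,\infty)$, because $g_2(0)=g_2'(0)=0$ and $g_2''(y)=c-(1+y)^{-2}\ge0$ there.

Since $\trace K=0$ and $\sum_{j<k}\|K_{jk}\|_2^2=\frac12\trace K^2$, the left side of (\ref{eq:det}) equals
$$
c\sum_{j<k}\trace g_1(K_{jk}^*K_{jk})+\trace g_2(K_+)+\trace g_2(-K_-).
$$
Apply (\ref{eq:maj2}) to the first term and (\ref{eq:maj1}) to the second. We obtain a lower bound equal to the sum,
over the eigenvalues $t$ of $K_-$, of
$$
c\binom n2g_1\Big(\frac{t^2}{\nu^2}\Big)+\nu g_2\Big(\frac t\nu\Big)+g_2(-t).
$$
The linear terms cancel. So do the quadratic ones, because $\frac12(1+1/\nu)=\binom n2/\nu^2$. What remains is $F(t)$.
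\qed

\subsection{Comparison with simplices}
Proposition \ref{prop:det} leads to the following theorem, whose proof is deferred to Section \ref{sec:proof}.
Its essential feature is that the numbers $x_i$ do not depend on $s$.

\begin{theorem}\label{th:comp}
Let $n\ge3$ and $c\ge1$, and let $R$ stand for either $\Pi$ or $Q$.
For every family $\bB$ of $n$ PSD $d\times d$ matrices there are $x_1,\ldots,x_{nd}\ge0$ such that, for all $s>0$,
\be\label{eq:comp}
c\,R_s(\bB)-\Delta_s(\bB)\ge\sum_{i=1}^{nd}\big[c\,R_s(x_i\bS)-\Delta_s(x_i\bS)\big].
\ee
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications of the comparison theorem}\label{sec:apps}
\subsection{Proof of Theorem \ref{th:main}}
By (\ref{eq:S1}) and (\ref{eq:S2}), $c_n(f)$ is the supremum of $\Delta_f(x\bS)/\Pi_f(x\bS)$ over $x>0$.
The denominator is positive because $f$ is strictly concave. Hence no smaller constant is possible in (\ref{eq:main}).

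Now suppose that $c=c_n(f)$ is finite. Since $\omega_1\le1$, equations (\ref{eq:S3}) and (\ref{eq:der}) give
$\Pi_s(x\bS)\le\Delta_s(x\bS)$ for all $s$. By (\ref{eq:int}) it follows that $c\ge1$.
We may therefore apply Theorem \ref{th:comp} with $R=\Pi$.
Integrate (\ref{eq:comp}) against $\mu$, and add the limit, as $s\to\infty$, of (\ref{eq:comp}) multiplied by $2bs^2$.
By (\ref{eq:int}) the result is
$$
c\,\Pi_f(\bB)-\Delta_f(\bB)\ge\sum_i\big[c\,\Pi_f(x_i\bS)-\Delta_f(x_i\bS)\big].
$$
Each term on the right is non-negative by the choice of $c$. This proves (\ref{eq:main}).

To prove (\ref{eq:uniform}), we first claim that
\be\label{eq:two}
\Delta_f(x\bS)\le\frac n\nu\big(f(x)-xf'(x)\big),\qquad
\Pi_f(x\bS)\ge-\frac n{2\nu}\,x^2f''(x).
\ee
For linear $f$ and for $f(x)=-x^2$ both are equalities, so by (\ref{eq:loewner}) it is enough to treat $f=f_s$.
With $t=x/(x+s)$ we have
$$
f_s(x)-xf_s'(x)=-\log(1-t)-t,\qquad -x^2f_s''(x)=t^2 .
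$$
The first inequality in (\ref{eq:two}) now follows by integrating $\Psi'(t)\le(n/\nu)\,t/(1-t)$.
The second follows from $\psi_1\ge\psi_0$.

Dividing the two inequalities shows that $c_n(f)$ is at most the right side of (\ref{eq:uniform}).
Conversely, fix $x>0$ and let $n\to\infty$ in (\ref{eq:S1}) and (\ref{eq:S2}). Then
$\Delta_f(x\bS)\to f(x)-xf'(x)$ and $\Pi_f(x\bS)\to-x^2f''(x)/2$, which gives the opposite inequality.
\qed

\subsection{Proof of Theorem \ref{th:dist}}
Let $A$ and $B$ be PSD, with orthonormal eigenbases $(u_a)$ and $(w_b)$ and eigenvalues $\alpha_a$ and $\beta_b$. Define
$$
H(A,B)=\sum_{a,b}\frac{\alpha_a\beta_b}{\alpha_a+\beta_b}\,|\langle u_a,w_b\rangle|^2 ,
$$
where terms with $\alpha_a\beta_b=0$ are omitted. The next lemma is the argument of Nussbaum and Szko{\l}a \cite{NS},
in a harmonic mean form which, as we recall, is also used in \cite{CL}.

\begin{lemma}\label{lem:NS}
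$2H(A,B)\le\trace(A+B)-\|A-B\|_1$.
\end{lemma}
\textit{Proof.}
Let $T$ be the projector onto the range of $(A-B)_+$. Half of the right side equals
$$
\trace A(\id-T)+\trace BT=\sum_{a,b}\Big(\alpha_a|\langle u_a,(\id-T)w_b\rangle|^2+\beta_b|\langle u_a,Tw_b\rangle|^2\Big).
$$
For $\alpha,\beta>0$ the Cauchy--Schwarz inequality gives
$\alpha|\xi|^2+\beta|\eta|^2\ge\frac{\alpha\beta}{\alpha+\beta}|\xi+\eta|^2$. Apply this to each term.
\qed

Put $B_j=A_j^2$ and $dm(s)=ds/(2\pi\sqrt s)$. For $x\ge0$ and $\alpha,\beta>0$ we have the elementary integrals
$$
\int_0^\infty f_s(x)\,dm(s)=\sqrt x,\qquad
\int_0^\infty\frac{\alpha^2\beta^2\,dm(s)}{(s+\alpha^2)(s+\beta^2)}=\frac{\alpha\beta}{2(\alpha+\beta)}.
$$
Consequently
$$
\int\Delta_s(\bB)\,dm(s)=\Gamma,\qquad \int Q_s(\bB)\,dm(s)=\frac12\sum_{j<k}H(A_j,A_k).
$$
For the family $x\bS$ these two integrals are
$$
(n-\sqrt{n\nu})\sqrt x=\frac{n\sqrt x}{n+\sqrt{n\nu}}\qquad\mbox{and}\qquad\frac{n\sqrt x}{8\nu},
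$$
and their quotient is $4\gamma_n$.

Since $4\gamma_n\ge4\nu/n\ge1$, we can apply Theorem \ref{th:comp} with $R=Q$ and $c=4\gamma_n$.
When (\ref{eq:comp}) is integrated against $m$, every term on its right side becomes zero. Hence
$$
\Gamma\le2\gamma_n\sum_{j<k}H(A_j,A_k),
$$
and Lemma \ref{lem:NS} gives (\ref{eq:AK2}) with $c=\gamma_n$.

For the lower bound take $A_j=S_j$. Then $\Gamma=n/(n+\sqrt{n\nu})$ and $\|S_j-S_k\|_1=2\sqrt{1-\nu^{-2}}$.
The sum in (\ref{eq:AK2}) is
$$
n\nu\big(1-\sqrt{1-\nu^{-2}}\big)=\frac{n}{\nu\,(1+\sqrt{1-\nu^{-2}})}.
$$
So any admissible $c$ is at least $\gamma_n(1+\sqrt{1-\nu^{-2}})/2$, and this tends to $1$ as $n\to\infty$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:comp}}\label{sec:proof}
We attach to $\bB$ the two PSD matrices of size $nd$
$$
G=\big(B_j^{1/2}B_k^{1/2}\big)_{j,k=1}^n,\qquad D=B_1\oplus\cdots\oplus B_n .
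$$
The matrix $G$ has the same non-zero eigenvalues as $\sum_jB_j$, and its block diagonal is $D$. For $s>0$ the matrix
$$
K(s)=(s+D)^{-1/2}(G-D)(s+D)^{-1/2}
$$
is hollow, and $\id+K(s)=(s+D)^{-1/2}(s+G)(s+D)^{-1/2}$ is positive definite. Thus
$$
\Delta_s(\bB)=\log\det(s+D)-\log\det(s+G)=-\log\det(\id+K(s)).
$$
The same identity for the pair $B_j,B_k$ reads
$$
\Delta_s(B_j,B_k)=-\log\det\big(\id-K_{jk}(s)^*K_{jk}(s)\big).
$$
Moreover, $\|K_{jk}(s)\|_2^2$ is the $(j,k)$ term of $Q_s(\bB)$. Choose $\psi=\psi_1$ if $R=\Pi$ and $\psi=\psi_0$ if $R=Q$.
In either case
$$
R_s(\bB)=\sum_{j<k}\trace\psi\big(K_{jk}(s)^*K_{jk}(s)\big).
$$
Proposition \ref{prop:det} therefore gives
\be\label{eq:step}
c\,R_s(\bB)-\Delta_s(\bB)\ge\sum_{i=1}^{nd}F(t_i(s)),\qquad t_i(s)=\lambda_i^\downarrow\big(K(s)_-\big).
\ee

For a simplex $x\bS$ the only non-zero $t_i(s)$ is $x/(x+s)$. For a general family the dependence on $s$ is more complicated,
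but it can be compared with curves of this form.

\begin{lemma}\label{lem:cross}
Let $0\le t_0<1$ and put
$$
x_i=\lambda_i^\downarrow\Big(\big(D-G/(1-t_0)\big)_+\Big).
$$
For all $i$ and all $s>0$, the number $t_i(s)$ lies in the closed interval with endpoints $t_0$ and $x_i/(x_i+s)$.
\end{lemma}
\textit{Proof.}
Fix $i$ and $s$. For $0\le t<1$ let
$$
w(t)=\lambda_i^\downarrow\Big(\big(D-G/(1-t)\big)_+\Big),\qquad \rho(t)=\frac{w(t)}{w(t)+s}.
$$
Since $G$ is PSD, Weyl monotonicity shows that $w$, and hence $\rho$, is non-increasing. The matrix $-K(s)-t$ is congruent to
$$
D-G-t(s+D)=(1-t)\big(D-G/(1-t)\big)-ts .
$$
By the law of inertia, $t_i(s)>t$ holds if and only if $(1-t)w(t)>ts$. In other words,
\be\label{eq:iff}
t_i(s)>t\quad\Longleftrightarrow\quad\rho(t)>t .
\ee

Put $\tau=\rho(t_0)=x_i/(x_i+s)$, and suppose first that $\tau>t_0$. Then (\ref{eq:iff}) at $t=t_0$ gives $t_i(s)>t_0$.
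Since $\rho(\tau)\le\rho(t_0)=\tau$, the same equivalence at $t=\tau$ gives $t_i(s)\le\tau$.

Suppose instead that $\tau\le t_0$. Then (\ref{eq:iff}) at $t=t_0$ gives $t_i(s)\le t_0$.
For $0\le t<\tau$ we have $\rho(t)\ge\rho(t_0)=\tau>t$, and so $t_i(s)>t$.
Together with $t_i(s)\ge0$, this yields $t_i(s)\ge\tau$.
\qed

It remains to choose $t_0$. By (\ref{eq:der}) and (\ref{eq:F}),
$$
F'(t)=\big(c\,\omega(t)-1\big)\Psi'(t),
$$
where $\omega$ is $\omega_0$ or $\omega_1$ according to the choice of $\psi$.
Here $\Psi'\ge0$, $c\ge1$, and $\omega$ decreases strictly from $1$ to $0$.
Hence there is a unique $t_0\in[0,1)$ with $c\,\omega(t_0)=1$, and $F$ increases on $[0,t_0]$ and decreases on $[t_0,1)$.
The point $t_0$ does not depend on $s$.

Take the numbers $x_i$ of Lemma \ref{lem:cross} for this $t_0$. Moving the argument of $F$ towards $t_0$ cannot decrease $F$.
The lemma and (\ref{eq:S3}) therefore give
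$$
F(t_i(s))\ge F\Big(\frac{x_i}{x_i+s}\Big)=c\,R_s(x_i\bS)-\Delta_s(x_i\bS)
$$
for all $i$ and all $s>0$. Substituting this in (\ref{eq:step}) proves (\ref{eq:comp}).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
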